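\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of the gradient flow formula for the relative entropy of diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fathi. Among all processes with a given flow of marginals, the least relative entropy with respect to a reversible diffusion equals the relative entropy of the initial conditions plus half of the energy-dissipation functional of the flow. The proof compares a law with its time reversal and never identifies a drift. It needs neither Girsanov's theorem, nor any theory of equations with singular drift, nor the chain rule for the entropy, which comes out as a consequence. The equivalence between pathwise large deviations and Gamma-convergence follows.
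\end{abstract}

\section*{Introduction}

This note is about the amount of relative entropy needed to make a reversible diffusion follow a prescribed flow of marginals.

It has been known since [JKO] that the marginals of such a diffusion form a Wasserstein gradient flow of the entropy $\Ent_\mu$ relative to the reversible measure. In the metric formulation of [AGS], this flow is a zero of the functional
\[
J(\nu)=\Ent_\mu(\nu_T)-\Ent_\mu(\nu_0)+\Ac(\nu),\qquad
\Ac(\nu)=\frac12\int_0^T\big(g(\nu_t)^2+|\dot\nu|(t)^2\big)\,dt,
\]
where $g^2$ is the Fisher information and $|\dot\nu|$ is the metric speed. Extending a result of F\"ollmer [Fo] on Brownian motion, Fathi [Fa, Theorem 1.13] identified $J$ with an entropic cost. If $Q$ is the law of the diffusion, then
\[
\min\{H(P;Q)\ :\ P_t=\nu_t\text{ for all }t\}=H(\nu_0;Q_0)+\tfrac12J(\nu).
\]
Together with a theorem of Mariani [Ma], this turns pathwise large deviations into a question of Gamma-convergence for $J$.

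The argument in [Fa] represents $P$ by Girsanov's theorem and replaces its drift by a Markovian one. It then invokes uniqueness for a Fokker--Planck equation with square-integrable drift, and differentiates the entropy along the flow. A further projection of the drift is needed to complete it (see Remark \ref{rq_markov}).

Two other routes are available. The first identifies the minimum with a weighted $H^{-1}$ norm, as in [DG], [CL1], [CL2] and [Mi], and then expands this norm using the chain rule for the entropy. That chain rule is usually obtained under convexity assumptions, see [AGS], [L] and [EMR]. The second route applies Girsanov's theorem in both directions of time and relates the two drifts by the time reversal formula, see [Fo], [CGP], [GLR] and [CCGL]. Its most recent version known to us, for a constant diffusion matrix, is [WY, Theorem 1 and Lemma 32]. To attain the minimum, this route also needs a diffusion with a given singular drift and given marginals, as provided by [CL1] or by the superposition principle [T].

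Our proof uses none of these results. Let $K(P)$ be the entropy of $P$ relative to the diffusion started from $P_0$, and let $P^*$ be the time reversal of $P$. Let $u=\nabla\log(d\nu/d\mu)$, and let $v$ be the velocity of the flow. We prove three facts:
\begin{itemize}
\item $K(P)+\Ent_\mu(\nu_0)=K(P^*)+\Ent_\mu(\nu_T)$, by reversibility;
\item $K(P)+K(P^*)\ge\Ac(\nu)$, by one exponential martingale in each direction of time;
\item some law with flow $\nu$ has $K\le\frac14\|u+v\|_\nu^2$, by testing the continuity equation with the logarithm of the semigroup.
\end{itemize}
The first two give the lower bound. We then apply the third to the flow and to its reversal, and the parallelogram identity forces equality. Beyond general properties of relative entropy and the usual description of the metric speed, the inputs are It\^o calculus, symmetry and interior regularity for the \emph{reference} diffusion.

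The individual ideas have a history. Averaging the forward and backward entropies comes from [Fo], and is central to [CGP], [GLR], [CCGL] and [WY]. The link between reversibility and gradient structures is studied in [MPR]. Splitting an It\^o integral into parts that are odd and even in time is the device of [LZ]. Exponential martingales and logarithmic transforms of the semigroup are used in [DG], and the latter also in [GT] and [GNRT] for the Schr\"odinger problem. Entropy minimization through exponential families goes back to [Cs], and approximation by finitely many marginal constraints appears in [Mi] and [TWZ]. Our contribution is to arrange these ideas so that inequalities suffice at every step. This is what removes the analysis of the drift.

\tableofcontents

\section*{Notations}

\begin{itemize}
\item $X$ is the canonical process on $\Omega=C([0,T];\R^d)$. For a measure $P$ on $\Omega$, $P_t$ is the law of $X_t$, and $P^*$ is the law of $(X_{T-t})_{t\in[0,T]}$.
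\item A \emph{flow} is a weakly continuous curve $\nu=(\nu_t)_{t\in[0,T]}$ of probability measures. The flow of $P$ is $(P_t)_t$.
\item $\nu_t(\varphi)=\int\varphi\,d\nu_t$, and $\iint\varphi=\int_0^T\nu_t(\varphi(t,\cdot))\,dt$.
\item $\langle\xi,\eta\rangle_A=\xi\cdot A\eta$ and $\langle\xi,\eta\rangle_\nu=\iint\langle\xi,\eta\rangle_A$. The corresponding norms are $|\cdot|_A$ and $\|\cdot\|_\nu$, and $L^2(\nu)$ is the Hilbert space of time-dependent vector fields with $\|\xi\|_\nu<\infty$.
\item $\D=C_c^\infty((0,T)\times\R^d)$. The operators $\nabla$ and $\dv$ act on the space variable.
\end{itemize}

\section{Framework and Method}

\subsection{Reversible diffusions and gradient flows}

Let $A$ be a field of symmetric matrices with $c^{-1}\mathrm{Id}\le A\le c\,\mathrm{Id}$, and let $\mu=e^{-V}dx$. We set
\[
D\xi=e^{V}\dv(e^{-V}A\xi),\qquad L\varphi=D\nabla\varphi .
\]
The diffusion with generator $L$ solves
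\begin{equation}\label{sde}
dX_t=(\dv A-A\nabla V)(X_t)\,dt+\sqrt{2A(X_t)}\,dB_t .
\end{equation}
This equation involves first derivatives of $A$ and $V$, whose regularity is left implicit in [Fa]. We only ask that $A$ and $V$ be locally Lipschitz. As in [Fa], solutions are taken not to explode. There is no convexity or growth condition on $V$, and $\mu$ may have infinite mass.

Equation \eqref{sde} is then well posed in law [SV, Chapters 7 and 10]. We write $Q^\lambda$ for the law of the solution with initial measure $\lambda$, and $S_th(x)=\E_{Q^{\delta_x}}[h(X_t)]$ for its semigroup. The following properties are classical.

\begin{prop}\label{prop_classical}
(i) The $\sigma$-finite measure $R=Q^\mu$ satisfies $R^*=R$.

(ii) For $h\in C_b(\R^d)$, the function $(t,x)\mapsto S_th(x)$ is continuous for $t\ge0$ and $C^1$ for $t>0$. For $t>0$ and $\zeta\in C_c^\infty(\R^d)$,
\[
\int\zeta\,\partial_tS_th\,d\mu=-\int\langle\nabla\zeta,\nabla S_th\rangle_A\,d\mu .
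\]
\end{prop}

For smooth coefficients, these are the symmetry of $S_t$ and the backward Kolmogorov equation. For locally Lipschitz ones, they follow from the $L^p$ theory of [LSU, Chapter IV, \S\S9--10], by solving the symmetric Dirichlet problem on increasing balls. Since the coefficients do not depend on time, the interior estimates also apply to difference quotients in time. Thus $S_th$ and $\partial_tS_th$ lie locally in every parabolic Sobolev space $W^{2,1}_p$, which gives the $C^1$ regularity.

For a probability measure $\rho=f\mu$, we set $\Ent_\mu(\rho)=\int\log f\,d\rho$. If moreover $f\in W^{1,1}_{\rm loc}$, we set $g(\rho)^2=\int|\nabla f/f|_A^2\,d\rho$. In all other cases these quantities are $+\infty$.

\begin{defn}
Let $\nu$ be a flow. A field $u\in L^2(\nu)$ is a \emph{score} of $\nu$ if, for almost every $t$, we have $\nu_t=f_t\mu$ with $f_t\in W^{1,1}_{\rm loc}$ and $\nabla f_t=f_tu_t$. A field $v\in L^2(\nu)$ is a \emph{velocity} of $\nu$ if
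\[
\iint\big(\partial_t\theta+\langle v,\nabla\theta\rangle_A\big)=0\qquad\text{for all }\theta\in\D .
\]
\end{defn}

Thus $\int_0^Tg(\nu_t)^2dt=\|u\|_\nu^2$ if there is a score, and this integral is infinite otherwise. By [AGS, Lemma 8.1.2], a velocity satisfies
\begin{equation}\label{ce}
\nu_t(\zeta_t)-\nu_s(\zeta_s)=\int_s^t\nu_r\big(\partial_r\zeta+\langle v,\nabla\zeta\rangle_A\big)\,dr
\qquad\text{for all }\zeta\in C^1_c([s,t]\times\R^d).
\end{equation}

Let $|\dot\nu|$ be the metric derivative for the quadratic Wasserstein distance associated with the metric tensor $A^{-1}$. By [L, Theorem 2.4], a flow in $\mathcal P_2(\R^d)$ is absolutely continuous with $|\dot\nu|\in L^2(0,T)$ if and only if it has a velocity, and then
\begin{equation}\label{speed}
\int_0^T|\dot\nu|(t)^2dt=\min\{\|v\|_\nu^2\ :\ v\text{ is a velocity of }\nu\}.
\end{equation}
If there is no velocity, both sides are $+\infty$. For flows that leave $\mathcal P_2(\R^d)$ we take \eqref{speed} as a definition, so no moment assumption will be needed.

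\begin{defn}
We set $\Ac(\nu)=\frac12\int_0^T(g(\nu_t)^2+|\dot\nu|(t)^2)\,dt$. We say that $J(\nu)$ is \emph{defined} if $\Ent_\mu(\nu_0)\in\R$ and $\Ent_\mu(\nu_T)\in(-\infty,+\infty]$, and then
\[
J(\nu)=\Ent_\mu(\nu_T)-\Ent_\mu(\nu_0)+\Ac(\nu).
\]
\end{defn}

\begin{rmq}
The conditions on the endpoints are there to give a meaning to the difference of entropies, and are implicit in [Fa]. The second one is automatic if $\mu$ is finite, or if $\nu_T\in\mathcal P_2(\R^d)$ and $V\ge-C(1+|x|^2)$. Our sign for $J$ is the one used in Sections 2 and 3 of [Fa]; it is misprinted in Proposition 1.6 there.
\end{rmq}

\subsection{Relative entropy and large deviations}

For probability measures on a Polish space, $H(P;Q)=\E_P[\log\frac{dP}{dQ}]$ if $P\ll Q$, and $H(P;Q)=+\infty$ otherwise. We use three standard facts, for which see [DE].
\begin{itemize}
\item The sublevel sets of $H(\cdot\,;Q)$ are weakly compact.
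\item If $H(P;Q)<\infty$ and $\E_Q[e^{|F|}]<\infty$, then $F\in L^1(P)$ and
\begin{equation}\label{ent_ineq}
\E_P[F]\le H(P;Q)+\log\E_Q[e^F].
\end{equation}
\item For $Q=Q^{Q_0}$ and any law $P$ on $\Omega$,
\begin{equation}\label{additivity}
H(P;Q)=H(P_0;Q_0)+K(P),\qquad\text{where }K(P):=H(P;Q^{P_0}).
\end{equation}
\end{itemize}

The lower and upper $\Gamma$-limits of functionals $\F_n$ at a point $y$ are the infima of $\liminf\F_n(y_n)$ and of $\limsup\F_n(y_n)$ over all sequences $y_n\to y$. The functionals $\Gamma$-converge at $y$ when the two agree. The next result is only needed for Corollary \ref{cor_ldp}.

\begin{thm}[{[Ma, Theorems 3.3--3.5]}]\label{thm_mariani}
Let $(Q_n)$ be probability measures on a Polish space, exponentially tight with speed $a_n\to\infty$.

(i) For every $C$, the set $\bigcup_n\{P:H(P;Q_n)\le Ca_n\}$ is relatively compact.

(ii) Let $I$ be nonnegative and lower semicontinuous. Then $(Q_n)$ satisfies the large deviation principle with speed $(a_n)$ and rate function $I$ if and only if, for every $x$, the functionals $a_n^{-1}H(\cdot\,;Q_n)$ $\Gamma$-converge at $\delta_x$ to $I(x)$.
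\end{thm}

\subsection{Relative entropy and the flow of marginals}

\begin{thm}\label{main}
Let $Q$ be the law of a solution of \eqref{sde} with any initial law $Q_0$, and let $\nu$ be a flow for which $J(\nu)$ is defined.

(i) Every law $P$ with flow $\nu$ satisfies
\[
H(P;Q)\ge H(\nu_0;Q_0)+\tfrac12J(\nu).
\]

(ii) If $J(\nu)<\infty$, there is a law $\tilde P$ with flow $\nu$ such that
\[
H(\tilde P;Q)=H(\nu_0;Q_0)+\tfrac12J(\nu).
\]
\end{thm}

If $\nu$ is the flow of a law with finite entropy relative to $Q$, then (i) gives $J(\nu)<\infty$ and (ii) applies. This is [Fa, Theorem 1.13]. Part (ii) does not assume that such a law exists, which is the form needed for large deviations.

Now let $Q_n$ be laws of diffusions of the form \eqref{sde} on spaces $\R^{d_n}$, with functionals $J_n$. Suppose that these spaces are continuously embedded in one Polish space $\mathcal X$. Give $C([0,T];\mathcal X)$ a Polish topology for which the evaluation maps are continuous, for instance the uniform one. We say that flows $\nu^n$ converge to a path $x$ if $\nu^n_t\to\delta_{x_t}$ weakly for every $t$.

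We assume that $J_n$ is defined on the flow of every law with finite entropy relative to $Q_n$. By \eqref{ent_ineq}, this holds when $\mu_n$ is finite and the initial law $Q_{n,0}$ has a density in $L^p(\mu_n)$ for some $p>1$. Set
\[
\F_n(\nu)=a_n^{-1}\big(H(\nu_0;Q_{n,0})+\tfrac12J_n(\nu)\big)
\]
when $\nu$ is a flow on $\R^{d_n}$ for which $J_n$ is defined, and $\F_n(\nu)=+\infty$ otherwise. We recover the large deviation criterion of [Fa, Corollary 1.14].

\begin{cor}\label{cor_ldp}
(i) If $(Q_n)$ is exponentially tight with speed $(a_n)$, the lower and upper $\Gamma$-limits of $\F_n$ at any path $x$ equal those of $a_n^{-1}H(\cdot\,;Q_n)$ at $\delta_x$.

(ii) The sequence $(Q_n)$ satisfies the large deviation principle with speed $(a_n)$ and good rate function $I$ if and only if it is exponentially tight and $\F_n$ $\Gamma$-converges to $I(x)$ at every path $x$.
\end{cor}

In (i), tightness serves only to pass from convergence of marginals to convergence of path laws, a step which is not discussed in [Fa].

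\begin{rmq}\label{rq_markov}
In [Fa, Lemma 2.4], $\tilde P$ is taken to be the Markov version of $P$. This choice is not optimal in general. Let $d=2$, $A=\mathrm{Id}$, let $\mu$ be the standard Gaussian measure and $Q=Q^\mu$. Let $P$ be the stationary law obtained by adding the drift $(-x_2,x_1)$. Then $P$ is its own Markov version and its flow is constant, so $J=0$, while $H(P;Q)=T/2$. On that route the drift must also be projected onto gradients. The issue does not arise in the proof below.
\end{rmq}

\subsection{Some questions}

\begin{itemize}
\item If $A$ is only measurable, \eqref{sde} has no meaning, but the process exists through its Dirichlet form. Can the proof be kept as short in that setting? One would have to justify the test function of Lemma \ref{lem_two} without Proposition \ref{prop_classical}(ii).
\item Lemmas \ref{lem_rev} and \ref{lem_gibbs} do not use continuity of paths. Does the same scheme work for reversible jump processes, with the non-quadratic functionals of [MPR] in place of $J$?
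\end{itemize}

\section{Proof of Theorem \ref{main}}

By \eqref{additivity}, we must show that $\frac12J(\nu)$ is the minimum of $K$ over laws with flow $\nu$. We establish the three facts announced in the introduction, and then combine them.

\subsection{Reversing time}

\begin{lem}\label{lem_rev}
If $P$ has flow $\nu$ and $J(\nu)$ is defined, then
\[
K(P)+\Ent_\mu(\nu_0)=K(P^*)+\Ent_\mu(\nu_T).
\]
\end{lem}

\begin{proof}
Whenever $\nu_0=f_0\mu$ and $\nu_T=f_T\mu$, the identity $R^*=R$ gives
\[
Q^{\nu_0}=f_0(X_0)R,\qquad (Q^{\nu_T})^*=f_T(X_T)R .
\]
Hence both sides of the lemma are $+\infty$ unless $P\ll R$. If $P=ZR$, then $f_0$ and $f_T$ exist, and $f_0(X_0)$ and $f_T(X_T)$ are positive $P$-almost surely. Take the expectation under $P$ of
\[
\log\frac{Z}{f_0(X_0)}+\log f_0(X_0)=\log\frac{Z}{f_T(X_T)}+\log f_T(X_T).
\]
All four terms have integrable negative parts, and their expectations are the four terms of the lemma.
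\end{proof}

\subsection{The lower bound}

\begin{lem}\label{lem_lower}
If $P$ has flow $\nu$ and $\nu_0\ll\mu$, then $K(P)+K(P^*)\ge\Ac(\nu)$.
\end{lem}

\begin{proof}
We may assume that the left-hand side is finite. Then $P\ll Q^{\nu_0}\ll R$, so $\nu_t=f_t\mu$ for all $t$.

For $\xi\in\D^d$, consider the Stratonovich integral $\Sigma(\xi)=\int_0^T\xi(t,X_t)\circ dX_t$. By \eqref{sde}, under $Q^{\nu_0}$ we have
\[
\Sigma(\xi)-\int_0^TD\xi(t,X_t)\,dt=\int_0^T\xi(t,X_t)\cdot\sqrt{2A(X_t)}\,dB_t=:N .
\]
The bracket of this It\^o integral is $2\int_0^T|\xi|_A^2\,dt$, which is bounded. So $N$ has all exponential moments, and $\exp(N-\int_0^T|\xi|_A^2\,dt)$ has mean one. By \eqref{ent_ineq},
\begin{equation}\label{fwd}
K(P)\ge\E_P[\Sigma(\xi)]-\iint D\xi-\|\xi\|_\nu^2 .
\end{equation}

Apply the same inequality to $P^*$ and the field $\eta(T-t,x)$, where $\eta\in\D^d$. Under both $P$ and $P^*$, the Stratonovich integral is the limit in probability of trapezoidal sums over uniform partitions, since both laws are absolutely continuous with respect to solutions of \eqref{sde}. These sums change sign when the path and the field are reversed. Therefore
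\begin{equation}\label{bwd}
K(P^*)\ge-\E_P[\Sigma(\eta)]-\iint D\eta-\|\eta\|_\nu^2 .
\end{equation}

Choose $\xi=\frac12(w+\nabla\theta)$ and $\eta=\frac12(w-\nabla\theta)$, with $w\in\D^d$ and $\theta\in\D$. It\^o's formula gives $\Sigma(\xi)-\Sigma(\eta)=\Sigma(\nabla\theta)=-\int_0^T\partial_t\theta(t,X_t)\,dt$. Adding \eqref{fwd} and \eqref{bwd}, we get
\[
K(P)+K(P^*)\ge\Big(-\iint Dw-\tfrac12\|w\|_\nu^2\Big)+\Big(-\iint\partial_t\theta-\tfrac12\|\nabla\theta\|_\nu^2\Big).
\]
Take the supremum over $w$ and $\theta$ separately. The Riesz representation theorem provides $u,v\in L^2(\nu)$ such that
\[
-\iint Dw=\langle u,w\rangle_\nu,\qquad -\iint\partial_t\theta=\langle v,\nabla\theta\rangle_\nu
\]
for all $w$ and $\theta$, and $\frac12\|u\|_\nu^2+\frac12\|v\|_\nu^2\le K(P)+K(P^*)$.

The second identity says that $v$ is a velocity. The first extends by mollification to Lipschitz fields $w$ with compact support, because $dt\,\nu_t$ has a density. For $w=e^VA^{-1}\psi$ with $\psi\in\D^d$, it reads
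\[
-\int f\,\dv\psi\;dx\,dt=\int fu\cdot\psi\;dx\,dt ,
\]
so $u$ is a score. By \eqref{speed}, $\Ac(\nu)\le\frac12\|u\|_\nu^2+\frac12\|v\|_\nu^2$.
\end{proof}

\subsection{Construction of a process}

\begin{lem}\label{lem_two}
Let $\nu$ be a flow with a score $u$ and a velocity $v$. For $0\le s<t\le T$ and $h\in C_b(\R^d)$ with $\inf h>0$,
\[
\nu_t(\log h)-\nu_s(\log S_{t-s}h)\le\frac14\int_s^t\nu_r\big(|u+v|_A^2\big)\,dr .
\]
\end{lem}

\begin{proof}
Let $k_r=S_{t-r}h$ and $\phi=\log k$. Since $\inf h\le k\le\sup h$, the function $\phi$ is bounded. By Proposition \ref{prop_classical}, it is continuous for $r\le t$ and $C^1$ for $r<t$. For $r<t$ we also have
\[
\int\zeta\,\partial_rk_r\,d\mu=\int\langle\nabla\zeta,\nabla k_r\rangle_A\,d\mu .
\]
This extends to all compactly supported $\zeta\in W^{1,1}$, because $\partial_rk_r$ and $\nabla k_r$ are locally bounded. Let $\chi\in C_c^\infty(\R^d;[0,1])$ and take $\zeta=\chi^2f_r/k_r$. For almost every $r$, we obtain
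\[
\nu_r(\chi^2\partial_r\phi)=\nu_r\big(\langle\chi u+2\nabla\chi,\chi\nabla\phi\rangle_A-|\chi\nabla\phi|_A^2\big).
\]
Now apply \eqref{ce} to $\chi^2\phi$ on $[s,t']$, with $t'<t$, and use $\langle a,b\rangle_A-|b|_A^2\le\frac14|a|_A^2$:
\begin{align*}
&\nu_{t'}(\chi^2\phi_{t'})-\nu_s(\chi^2\phi_s)\\
&\quad=\int_s^{t'}\nu_r\Big(\langle\chi(u+v)+2\nabla\chi,\chi\nabla\phi\rangle_A-|\chi\nabla\phi|_A^2+2\chi\phi\,\langle v,\nabla\chi\rangle_A\Big)\,dr\\
&\quad\le\int_s^{t}\nu_r\Big(\tfrac14|\chi(u+v)+2\nabla\chi|_A^2+2\|\phi\|_\infty|v|_A|\nabla\chi|_A\Big)\,dr .
\end{align*}
Let $t'\uparrow t$. Then let $\chi\to1$ pointwise with $\|\nabla\chi\|_\infty\to0$, and conclude by dominated convergence.
\end{proof}

The next lemma turns a bound on exponential moments into a measure.

\begin{lem}\label{lem_gibbs}
Let $Q$ be a probability measure on a Polish space, let $F_1,F_2,\dots$ be bounded continuous functions, and let $C<\infty$. Suppose that $\log\E_Q[e^F]\ge-C$ for every finite linear combination $F$ of the $F_j$. Then there is a probability measure $P$ with $H(P;Q)\le C$ and $\E_P[F_j]=0$ for all $j$.
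\end{lem}

\begin{proof}
For $\lambda\in\R^n$, write $F_\lambda=\sum_{j\le n}\lambda_jF_j$ and $Z_\lambda=\E_Q[e^{F_\lambda}]$. The smooth function $\log Z_\lambda+|\lambda|^2/(2n)$ tends to infinity with $|\lambda|$, so it has a minimizer $\lambda$. For $P^n=Z_\lambda^{-1}e^{F_\lambda}Q$, the first-order condition is $\E_{P^n}[F_j]=-\lambda_j/n$ for $j\le n$. Hence
\[
0\le H(P^n;Q)=\E_{P^n}[F_\lambda]-\log Z_\lambda\le C-|\lambda|^2/n .
\]
It follows that $H(P^n;Q)\le C$, and that $|\E_{P^n}[F_j]|\le\sqrt{C/n}$ for $j\le n$. Since the sublevel sets of the entropy are compact, $(P^n)$ has a weak limit point, and any such point has the required properties.
\end{proof}

\begin{lem}\label{lem_upper}
If a flow $\nu$ has a score $u$ and a velocity $v$, there is a law $P$ with flow $\nu$ and $K(P)\le\frac14\|u+v\|_\nu^2$.
\end{lem}

\begin{proof}
Let $C=\frac14\|u+v\|_\nu^2$. Consider $F=\sum_{i=0}^n\varphi_i(X_{t_i})$, where $0=t_0<\dots<t_n=T$, $\varphi_i\in C_b(\R^d)$ and $\nu_{t_i}(\varphi_i)=0$. Define
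\[
h_n=e^{\varphi_n},\qquad h_i=e^{\varphi_i}\,S_{t_{i+1}-t_i}h_{i+1}\quad(0\le i<n).
\]
These functions are continuous, bounded, and bounded away from zero. Since $\nu_{t_i}(\varphi_i)=0$, Lemma \ref{lem_two} gives
\[
\nu_{t_{i+1}}(\log h_{i+1})-\nu_{t_i}(\log h_i)\le\frac14\int_{t_i}^{t_{i+1}}\nu_r\big(|u+v|_A^2\big)\,dr .
\]
Sum over $i$ and use $\nu_T(\log h_n)=0$ to get $\nu_0(\log h_0)\ge-C$. By the Markov property and Jensen's inequality,
\[
\log\E_{Q^{\nu_0}}[e^F]=\log\nu_0(h_0)\ge\nu_0(\log h_0)\ge-C .
\]

We can therefore apply Lemma \ref{lem_gibbs} to $Q^{\nu_0}$ and the functions $\varphi(X_t)-\nu_t(\varphi)$. Here $t$ ranges over a countable dense subset of $[0,T]$, and $\varphi$ over a countable subset of $C_b(\R^d)$ that separates probability measures. The resulting law has $P_t=\nu_t$ on a dense set of times, hence at all times by continuity. In particular $K(P)=H(P;Q^{\nu_0})\le C$.
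\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Delta=\Ent_\mu(\nu_T)-\Ent_\mu(\nu_0)\in(-\infty,+\infty]$. For any $P$ with flow $\nu$, Lemmas \ref{lem_rev} and \ref{lem_lower} give
\begin{equation}\label{low}
2K(P)=\Delta+K(P^*)+K(P)\ge\Delta+\Ac(\nu)=J(\nu).
\end{equation}
With \eqref{additivity}, this proves (i).

Suppose that $J(\nu)<\infty$. Then $\nu$ has a score $u$ and a velocity $v$ of minimal norm, and $\Ac(\nu)=\frac12\|u\|_\nu^2+\frac12\|v\|_\nu^2$. The reversed flow has score $u_{T-t}$ and velocity $-v_{T-t}$. Applying Lemma \ref{lem_upper} to both flows, we find laws $P^+$ and $P^-$, both with flow $\nu$, such that
\[
K(P^+)\le\tfrac14\|u+v\|_\nu^2,\qquad K((P^-)^*)\le\tfrac14\|u-v\|_\nu^2 .
\]
By Lemma \ref{lem_rev} for $P^-$ and the parallelogram identity,
\begin{equation}\label{up}
K(P^+)+K(P^-)\le\tfrac14\|u+v\|_\nu^2+\tfrac14\|u-v\|_\nu^2+\Delta=\Ac(\nu)+\Delta=J(\nu).
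\end{equation}
By \eqref{low}, each term on the left is at least $\frac12J(\nu)$. Both therefore equal $\frac12J(\nu)$, and $\tilde P=P^+$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_ldp}]
By Theorem \ref{main}, $\F_n(\nu)$ is the infimum of $a_n^{-1}H(P;Q_n)$ over laws with flow $\nu$, and the infimum is attained when it is finite.

If $P^n\to\delta_x$, the flows $\nu^n$ of $P^n$ converge to $x$, and $\F_n(\nu^n)\le a_n^{-1}H(P^n;Q_n)$. So both $\Gamma$-limits of $\F_n$ are at most those of the entropies.

Conversely, let $\nu^n\to x$, with $\F_n(\nu^n)$ bounded along some infinite set of indices. For those indices let $P^n$ attain the infimum, and for the others let $P^n=\delta_x$. By Theorem \ref{thm_mariani}(i), the sequence $(P^n)$ is relatively compact. Any limit point has marginals $\delta_{x_t}$, and so equals $\delta_x$. Thus $P^n\to\delta_x$, with $a_n^{-1}H(P^n;Q_n)=\F_n(\nu^n)$ along the chosen indices. Choosing a subsequence that realizes the lower limit, or all large indices for the upper limit, gives the two reverse inequalities. This proves (i).

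Part (ii) follows from (i) and Theorem \ref{thm_mariani}(ii). Indeed, for a large deviation principle on a Polish space, goodness of the rate function is equivalent to exponential tightness [DZ, Lemma 1.2.18 and Exercise 4.1.10].
\end{proof}

\section{The chain rule for the entropy}

The differentiation of the entropy along the flow, which is an input in [Fa], can now be read off from the proof. No convexity of $V$ is required.

\begin{prop}
Suppose that $J(\nu)$ is defined and $\Ac(\nu)<\infty$. Let $u$ be the score of $\nu$, and $v$ its velocity of minimal norm. Then $\Ent_\mu(\nu_T)$ is finite, and
\[
\Ent_\mu(\nu_T)-\Ent_\mu(\nu_0)=\langle u,v\rangle_\nu .
\]
\end{prop}

\begin{proof}
Lemma \ref{lem_upper} gives a law with flow $\nu$ and finite $K$, so $\Ent_\mu(\nu_T)<\infty$ by Lemma \ref{lem_rev}. Hence $J(\nu)<\infty$. We saw that \eqref{up} is then an equality, which forces
\[
\tfrac14\|u+v\|_\nu^2=K(P^+)=\tfrac12J(\nu)=\tfrac12\Delta+\tfrac14\|u\|_\nu^2+\tfrac14\|v\|_\nu^2 .
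\]
Expanding the square gives $\Delta=\langle u,v\rangle_\nu$.
\end{proof}

\section*{Bibliography}

\begin{itemize}
\item[{[AGS]}] L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.

\item[{[CCGL]}] P. Cattiaux, G. Conforti, I. Gentil and C. L\'eonard, Time reversal of diffusion processes under a finite entropy condition, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023); arXiv:2104.07708.

\item[{[CGP]}] Y. Chen, T. Georgiou and M. Pavon, On the relation between optimal transport and Schr\"odinger bridges: a stochastic control viewpoint, \emph{J. Optim. Theory Appl.} 169 (2016), 671--691.

\item[{[CL1]}] P. Cattiaux and C. L\'eonard, Minimization of the Kullback information of diffusion processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 83--132.

\item[{[CL2]}] P. Cattiaux and C. L\'eonard, Minimization of the Kullback information for some Markov processes, \emph{S\'eminaire de Probabilit\'es} 30 (1996), 288--311.

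\item[{[Cs]}] I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, \emph{Ann. Probab.} 3 (1975), 146--158.

\item[{[DE]}] P. Dupuis and R. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

\item[{[DG]}] D. Dawson and J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, \emph{Stochastics} 20 (1987), 247--308.

\item[{[DZ]}] A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\item[{[EMR]}] M. Erbar, J. Maas and M. Renger, From large deviations to Wasserstein gradient flows in multiple dimensions, \emph{Electron. Commun. Probab.} 20 (2015); arXiv:1505.05712.

\item[{[Fa]}] M. Fathi, A gradient flow approach to large deviations for diffusion processes, arXiv:1405.3910. Numbering and comments refer to the version of May 2014.

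\item[{[Fo]}] H. F\"ollmer, Random fields and diffusion processes, \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XV--XVII}, Lecture Notes in Math. 1362, Springer, 1988, 101--203.

\item[{[GLR]}] I. Gentil, C. L\'eonard and L. Ripani, About the analogy between optimal transport and minimal entropy, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017); arXiv:1510.08230.

\item[{[GNRT]}] M. Garatti, L. Nenna, S. Rota Nodari and L. Tamanini, A PDE approach to Benamou--Brenier formula for the Schr\"odinger problem, arXiv:2604.26023.

\item[{[GT]}] N. Gigli and L. Tamanini, Benamou--Brenier and duality formulas for the entropic cost on $\mathrm{RCD}^*(K,N)$ spaces, \emph{Probab. Theory Related Fields} 176 (2020), 1--34.

\item[{[JKO]}] R. Jordan, D. Kinderlehrer and F. Otto, The variational formulation of the Fokker--Planck equation, \emph{SIAM J. Math. Anal.} 29 (1998), 1--17.

\item[{[L]}] S. Lisini, Nonlinear diffusion equations with variable coefficients as gradient flows in Wasserstein spaces, \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 712--740.

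\item[{[LSU]}] O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\item[{[LZ]}] T. Lyons and W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, \emph{Ast\'erisque} 157--158 (1988), 249--271.

\item[{[Ma]}] M. Mariani, A $\Gamma$-convergence approach to large deviations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018); arXiv:1204.0640.

\item[{[Mi]}] T. Mikami, Variational processes from the weak forward equation, \emph{Comm. Math. Phys.} 135 (1990), 19--40.

\item[{[MPR]}] A. Mielke, M. Peletier and M. Renger, On the relation between gradient flows and the large-deviation principle, with applications to Markov chains and diffusion, \emph{Potential Anal.} 41 (2014); arXiv:1312.7591.

\item[{[SV]}] D. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

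\item[{[T]}] D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, \emph{Electron. J. Probab.} 21 (2016).

\item[{[TWZ]}] L. Tangpi, K. Wong and K. Zhang, Duality and regularity for the Br\"odinger problem, arXiv:2612.49370.

\item[{[WY]}] S. Wang and W. Yan, Turnpike-type chaoticity for mean-field Schr\"odinger problems, arXiv:2612.50483.
\end{itemize}

\end{document}
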